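# Branching random graph model of rough surfaces: the effective molecular potential through the freezing transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** A molecule near a hierarchical rough solid can be modelled by Gaussian energies summed along the branches of a random tree. Its effective potential contains a topological term, which dominates on cooling. We determine this term rigorously for trees of $n$ layers whose branching grows smoothly with depth. One closed formula holds with an error bounded uniformly in $n$ and in temperature, down to $T=0$. It consists of an extensive part, an Airy part of order $n^{1/3}$, and a logarithm whose coefficient passes through the values $0$, $1/3$ and $1$. Near the freezing point we reduce the error to $o(1)$ and obtain the finite-size scaling function explicitly.

## I. Introduction

Fluids on rough solids are often described by an effective potential, obtained by averaging the free energy of one molecule over the random geometry [1]. For correlated random surfaces the leading high-temperature term is known [2]. This approximation fails on cooling, when the molecule is held by a few of the deepest pits.

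To reach low temperatures, Khlyupin and Aslyamov [3] represented the nested pits by a random tree and wrote

$$U_{\rm eff}=U_0-\tfrac12\beta\sigma^2+U_{\rm top}.\tag{1}$$

They estimated $U_{\rm top}$ with a replica-symmetric ansatz, treating overlaps as independent and keeping the first order in the correlations. The estimate comes without an error bound.

The model is also a directed polymer on a tree [4], and a version of the continuous random energy model, whose extensive free energy was found by Bovier and Kurkova [5]. For identical layers the finite-size behaviour is understood below, at and near the freezing point [6–8].

Less is known when the layers freeze at different temperatures. The ground state has a correction of order $n^{1/3}$ [9–11]. The closest work to ours is that of Maillard and Zeitouni [12], who located the ground state up to $O(1)$ for branching Brownian motion with decreasing variance; see also [13]. At positive temperature, Wu [14] recently studied the unfrozen phase and the critical point. To our knowledge, the corrections in the partially frozen phase and the crossovers between phases have not been published.

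Here we solve the tree model of [3] for smooth increasing generation patterns. Theorem 1, Eq. (19), gives $U_{\rm top}$ with a bounded error at all temperatures below any fixed one. Theorem 2, Eq. (23), gives it with a vanishing error in the critical window.

Section II defines the model and derives the general formula. Section III describes the temperature regimes, treats the critical window and compares with earlier results. Section IV states the scope of the results.

## II. Model

Set $k_B=1$ and $\beta=1/T$. Each vertex in layer $k-1$ of the tree independently has a Poisson number of children with mean $\lambda_k$, for $k=1,\dots,n$. Section II also covers regular trees, with exactly $\lambda_k$ children per vertex.

Each vertex in layer $k$ carries an independent centred Gaussian variable of variance $\Delta_k^2$. The energy $U_v$ of a vertex is $U_0$ plus the sum of these variables along its branch. The vertices of layer $n$ are the islands available to the molecule. Put

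$$N_k=\lambda_1\cdots\lambda_k,\qquad t_k=\Delta_1^2+\dots+\Delta_k^2,\qquad \sigma^2=t_n,$$

$$\Theta=\sum_{|v|=n}e^{-\beta(U_v-U_0)},\qquad U_{\rm eff}=U_0-T\,\big\langle\log(\Theta/N_n)\big\rangle_*.\tag{2}$$

The star means that the average is conditioned on the existence of at least one island. Equations (1) and (2) define $U_{\rm top}$ exactly.

We assume $1<\lambda_-\le\lambda_k\le\lambda_+$ and $0<\Delta_-\le\Delta_k\le\Delta_+$. We also assume that, for a fixed $\vartheta\in C^2[0,1]$ with $\vartheta>0$ and $\vartheta'>0$,

$$\Big|\log N_k-\int_0^{t_k}\tfrac12\theta(t)^2dt\Big|\le K\quad\text{for all }k,\qquad\theta(t)=\vartheta(t/\sigma^2).\tag{3}$$

Thus $\theta$ is the local inverse freezing temperature. It increases from $\theta_0=\vartheta(0)$ to $\theta_1=\vartheta(1)$.

For the ensemble simulated in [3], take $\Delta_k=\Delta$ and $\lambda_k=\lambda(k/n)$, with $\lambda\in C^2$, $\lambda>1$ and $\lambda'>0$. Then (3) holds with $\vartheta=\sqrt{2\log\lambda}/\Delta$. Regular trees with smoothly decreasing $\Delta_k$ are also covered.

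Throughout, $\beta\ge\beta_0$ for an arbitrary fixed $\beta_0>0$. Constants $c,C>0$ and $O(1)$ terms depend on $\beta_0$ and the data above, but not on $n$ or $\beta$.

The idea is as follows. The free energy is the position of a front that travels from the leaves to the root. We show that the front has bounded width, and then trap it between explicit sub- and supersolutions. Replacing the nonlinearity by an absorbing wall is a method we take from [11, 15].

### A. Probability model: the generating function

Let $\Theta_k$ be the partition function of a subtree rooted in layer $k$, and let $u_k(x)=\langle1-\exp(-e^{-\beta x}\Theta_k)\rangle$. As in [4],

$$u_n(x)=1-\exp(-e^{-\beta x}),\qquad u_{k-1}=F_k\big(P_{\Delta_k^2}u_k\big).\tag{4}$$

Here $P_t$ is Gaussian convolution with variance $t$. We have $F_k(p)=1-e^{-\lambda_kp}$ for Poisson trees and $F_k(p)=1-(1-p)^{\lambda_k}$ for regular trees.

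Since $\lambda_->1$, the survival probabilities $q_k=u_k(-\infty)$ are at least some $q_*>0$. Put $f_k=u_k/q_k$. Then $f_0(x)$ is the conditional probability that $T\log\Theta+TG_0>x$, where $G_0$ is an independent standard Gumbel variable.

**Width of the front.** We use a steepness comparison of the classical type (cf. [16]). Let

$$J(p)=\log p-2\log(1-p),\qquad \omega(p)=\frac1{J'(p)}=\frac{p(1-p)}{1+p}.$$

We claim that, for a small constant $\gamma>0$,

$$-\partial_xJ(f_k)\ge\gamma\quad\text{for all }k.\tag{5}$$

For $k=n$ this holds if $\gamma\le\beta_0$, because $-f_n'\ge\beta f_n(1-f_n)$.

Assume it for $k$, and let $f=P_sf_k$. Put $\epsilon(s)=2(e^{\gamma^2s}-1)$ and $\Omega(p)=\gamma\omega/(1+\epsilon\omega)$. Since $|\omega'|\le1$ and $\omega''\ge-4$, we have $\Omega''\ge-2\gamma(2+\epsilon)$. Also $-\partial_s\Omega=\gamma(2+\epsilon)\Omega^2$. Hence $\Phi=|f_x|-\Omega(f)$ satisfies

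$$\Phi_s-\tfrac12\Phi_{xx}=-\partial_s\Omega+\tfrac12\Omega''f_x^2\ge-\gamma(2+\epsilon)(\Omega+|f_x|)\,\Phi .$$

The maximum principle gives $\Phi\ge0$, that is, $(J'(f)+\epsilon)|f_x|\ge\gamma$.

Next, $f_{k-1}=\tilde F(f)$ at $s=\Delta_k^2$. For Poisson trees $\tilde F(p)=(1-e^{-\mu p})/(1-e^{-\mu})$, with $\mu=\lambda_kq_k$. The inequality $\coth x\ge1/x$ for $x>0$ gives

$$(\log\tilde F)'\ge\frac1p-\frac\mu2,\qquad-\big(\log(1-\tilde F)\big)'\ge\frac1{1-p}+\frac\mu2 .$$

So $(J\circ\tilde F)'\ge J'+q_*/2$. For regular trees $\tilde F=F_k$ and $(\log F_k)'\ge1/p-(\lambda_k-1)/(1-p)$, which gives $(J\circ F_k)'\ge J'+1$. Choosing $\gamma$ so that $\epsilon(\Delta_+^2)\le q_*/2$ completes the induction.

It is now enough to find $x_*$ such that

$$u_0(x_*-C)\ge c,\qquad u_0(x_*+y)\le C(1+y)e^{-cy}\quad(y\ge0).\tag{6}$$

Indeed, (5) and (6) give $f_0$ exponential tails on both sides of $x_*$. Therefore

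$$\big\langle|T\log\Theta-x_*|\big\rangle_*\le C.\tag{7}$$

**Continuous depth.** Let $\tau=\sigma^2-t$, $\ell=\theta^2/2$ and $R_k=N_k\exp(-\int_0^{t_k}\ell\,dt)$. Then $R_0=1$ and $e^{-K}\le R_k\le e^K$.

Both maps $F_k$ satisfy $\lambda_kp/(1+\lambda_kp)\le F_k(p)\le\lambda_kp$. So $\tilde u_k=R_ku_k$ obeys

$$\frac{Y}{1+e^KY}\le\tilde u_{k-1}\le Y,\qquad Y=\exp\Big(\int_{t_{k-1}}^{t_k}\ell\,dt\Big)P_{\Delta_k^2}\tilde u_k .$$

Define $v^+$ to equal $\tilde u_k$ at $\tau=\sigma^2-t_k$ and to solve $v_\tau=\frac12v_{xx}+\ell v$ between layers. Its jumps are downward. It is therefore a subsolution of this linear equation, and $v^+\le C$.

Let $v^-$ solve

$$v_\tau=\tfrac12v_{xx}+\ell v-\Lambda v^2,\qquad v^-(0,\cdot)=\tilde u_n.\tag{8}$$

The flow of $\dot p=\ell p-\Lambda p^2$ is increasing and concave in its initial value. Applying it to $P_s\tilde u_k$ therefore gives a supersolution of (8). After one layer this supersolution is at most $Y/(1+e^KY)$, provided the constant $\Lambda$ is large. By induction,

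$$v^-\le\tilde u_k=v^+\quad\text{at }\tau=\sigma^2-t_k.\tag{9}$$

### B. Analytical calculations: position of the front

Put

$$m=\min(\beta,\theta),\qquad d=\frac{\theta^2-m^2}{2m},\qquad\kappa=-\frac{dm}{d\tau},\qquad m_1=\min(\beta,\theta_1).$$

In the *annealed stage* $\tau<\tau_\beta$ we have $\theta>\beta$ and $\kappa=0$. In the *frozen stage* $\tau>\tau_\beta$ we have $d=0$ and $\kappa=\theta'(t)\asymp1/n$. Either stage may be empty.

With the convention $1/0=\infty$, define

$$L=\min\Big\{n^{1/3},\frac1{(\theta_0-\beta)_+}\Big\},\quad w=\min\Big\{L,\,1+\frac1{(\beta-\theta_1)_+}\Big\},\quad D=\frac1{m_1}\log\frac{L^3}{w^2}.\tag{10}$$

Bounded $n$ is trivial, and bounded $L$ is treated in Step 1. Otherwise we assume $L\ge L_0$ for a large constant $L_0$. Set

$$\tau_0=\min(\tau_\beta,\sigma^2-L^2),\qquad\tau_1=\tau_0+L^2/2,\qquad\tau_2=\sigma^2-L^2/2.$$

If $\tau_1<\tau_2$, then $L=n^{1/3}$ and $(\tau_1,\tau_2)$ lies in the frozen stage. In all cases,

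$$0\le d\le C/L,\qquad|\dot d|+\kappa\le C/L^3\qquad\text{for }\tau\ge\tau_0.\tag{11}$$

Let $-\zeta=-2.338\ldots$ be the largest zero of the Airy function. Put $\eta=2^{-1/3}\zeta\kappa^{2/3}/\theta$ on $(\tau_1,\tau_2)$, and $\eta=0$ elsewhere. We pass to the moving frame

$$X(\tau)=\int_0^\tau(m+d-\eta),\qquad y=x-X(\tau),\qquad v^\pm=e^{-my}h^\pm .$$

Then $h^-$ solves

$$h_\tau=\mathcal Lh-\Lambda e^{-my}h^2,\qquad\mathcal L=\tfrac12\partial_y^2+(d-\eta)\partial_y+m\eta-\kappa y.\tag{12}$$

The function $h^+$ is a subsolution of $h_\tau=\mathcal Lh$, and $h^+\le Ce^{my}$. Initially $h^\pm\asymp e^{m_1y}\min(1,e^{-\beta y})$.

All comparisons below use the parabolic maximum principle. Since $h^-\ge0$, subsolutions of (12) need to be checked only where they are positive. A *bulk interval* means an interval of length at least $cL$ inside $[cL,CL]$.

**Barrier functions.** We use two pairs with $\mathcal A\varphi=0$:

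- (H) $\mathcal A=\frac12\partial_z^2+\frac z2\partial_z+1$ and $\varphi=ze^{-z^2/2}$;
- (A) $\mathcal A=\frac12\partial_z^2-\frac12(z-\zeta)$ and $\varphi=\mathrm{Ai}(z-\zeta)$.

Fix a smooth $\chi>0$ with $\chi(0)=1$ and $\chi''(0)=-10$. For $z\ge2$, let $\chi=e^{-z}$ in case (H) and $\chi=1$ in case (A).

In both cases $\mathcal A\chi+\chi$ is negative at $z=0$ and nonpositive for $z\ge5$. Also $\varphi(0)=0$, and $\varphi>0$ for $z>0$. Hence $\mathcal A\chi+\chi\le M\varphi$ on $[-z_*,\infty)$ for some $M,z_*>0$. For functions $a(s)$ and $b(s)\ge0$ it follows that

$$\dot a=\pm Mb\quad\Longrightarrow\quad\pm(\partial_s-\mathcal A)(a\varphi\pm b\chi)\ge(\dot b+b)\chi .\tag{13}$$

Steps 1 and 2 prove that, for some $\tau'\in[\tau_0,\tau_0+L^2/4]$,

$$h^+(\tau_1,\cdot)\le C(w/L)^2,\qquad h^-(\tau',\cdot)\ge c(w/L)^2\ \text{ on a bulk interval}.\tag{14}$$

**Step 1: the annealed stage.** While $\eta=0$, constants are supersolutions on $y\ge0$. Also $h^+\le C$ on $y\le0$. So $h^+\le C$ up to time $\tau_1$.

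Suppose $\tau_0>0$. Then $\beta<\theta_1$ and $w=L$. On $[0,\tau_0]$ put

$$H=\rho(1-E),\qquad E=e^{-(y-y_0(\tau))/L},\qquad y_0(0)=L,\qquad\dot y_0=(1/L-d)_+.$$

We have $d\ge\theta-\beta\ge\max\{\theta_0-\beta,\ c(\tau_0-\tau)/n\}$. So $d\ge1/L$ outside a time interval of length $CL^2$, and $y_0\le CL$.

For $y\ge y_0$,

$$H_\tau-\mathcal LH\le-\frac{\rho E}{2L^2},\qquad\Lambda e^{-\beta y}H^2\le\Lambda\rho^2e^{-\beta L}E.$$

Thus $H$ is a subsolution for a small constant $\rho$. This proves (14) with $\tau'=\tau_0$.

If $L<L_0$ and $n$ is large, then $\beta<\theta_0-1/L_0$. The same two comparisons, with $L_0$ in place of $L$ and $\eta=0$, work on all of $[0,\sigma^2]$. They give (6) with $x_*=X(\sigma^2)+O(1)$, and here $D=O(1)$.

**Step 2: frozen leaves.** Suppose $\tau_0=0$, so that $\beta\ge\theta_1$, $d=0$ and $m=\theta$. Let $\delta\le1/2$ be a small constant, chosen below. If $w\ge\delta L$, then $\beta-\theta_1\le C/L$, and (14) follows from $h^+\le C$ and the initial data.

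Otherwise $(\beta-\theta_1)w=1+\beta-\theta_1$. Put

$$r=\sqrt{\tau+w^2},\qquad z=y/r,\qquad s=2\log(r/w),\qquad h=e^{-s}g.$$

With the pair (H), Eq. (12) becomes

$$g_s=\mathcal Ag-\varepsilon zg-\Lambda w^2e^{-\theta y}g^2,\qquad\varepsilon=\kappa r^3\le C(r/L)^3.$$

*Upper bound.* Take $b=e^{-s/4}$, $a=1+M\int_0^sb$ and $G=a\varphi+b\chi$. Work on $z\ge-\delta_1b$, with $\delta_1$ small.

On $[-\delta_1b,0]$ we have $b/2\le G\le b\chi$. So $\varepsilon zG\ge-C\delta_1b\chi$ on the whole domain, and by (13) $G$ is a supersolution of the linear equation.

Initially $g^+\le C\chi$ on the domain. At and to the left of its boundary,

$$g^+\le C\exp\big(s-\theta_0\delta_1we^{s/4}\big)\le Cb.$$

Hence $g^+\le CG\le C$ on the domain, and $g^+\le C$ outside it. This is the first bound in (14).

*Lower bound.* Work on $z\ge0$ until $r=\delta L$. Take

$$b=\delta_2e^{-s/4}+C_2(r/L)^3,\qquad a=1-M\int_0^sb,\qquad G=a\varphi-b\chi .$$

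Then $\dot b+b=\frac34\delta_2e^{-s/4}+\frac52C_2(r/L)^3$. Choose $C_2$ so that the second part, multiplied by $\chi$, dominates $\varepsilon z\varphi$. Then choose $\delta_2$ and $\delta$ so small that $a\ge1/2$, and $G\ge c$ on $[1,2]$.

Where $G>0$ we have $z\ge cb$, and so $y\ge cwe^{s/4}$. There

$$\Lambda\rho w^2e^{-\theta y}G^2\le C\rho e^{-s/2}\chi .$$

By (13), $\rho G$ is a subsolution for small $\rho$.

Initially $G>0$ only on a bounded interval $z<Z$. If $\beta\le\theta_1+1$, then $g^-\ge c$ for $0\le z\le Z$. If $\beta>\theta_1+1$, then $w<2$, and we obtain the same bound by lowering $X$ by $2Z$. This changes the final position only by $O(1)$. Thus $g^-\ge\rho G$, which completes (14).

**Shift of the frame.** From now on replace $X$ by $X-D$. This preserves (12), translates $y$ by $D=O(\log L)$, and multiplies $h^\pm$ by $e^{mD}$. On $[\tau_0,\tau_1]$ we have $|m-m_1|\le C/L$, so $e^{mD}\asymp L^3/w^2$. Equation (14) becomes

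$$h^+(\tau_1,\cdot)\le CL,\qquad h^-(\tau',\cdot)\ge cL\ \text{ on a bulk interval}.\tag{15}$$

**Step 3: reaching the wall.** Consider a time interval inside $[\tau_0,\sigma^2]$, of length between $L^2/4$ and $L^2$, on which $\eta=0$. We prove two statements.

(i) If $h^+\le CL$ at the start, then $h^+\le C(1+y)$ for $y\ge0$ at the end.

(ii) If $h^-\ge cL$ on a bulk interval at the start, then for any fixed $Z$ we have $h^-\ge c_Zy$ on $[1,ZL]$ at the end.

For (i), apply the Feynman–Kac formula on $y\ge0$. The potential is nonpositive and the boundary values are at most $C$. A Brownian motion with drift at most $C/L$ avoids $0$ during the interval with probability at most $Cy/L$. This gives (i).

For (ii), let $H$ solve $H_\tau=\mathcal LH$ on $[0,Z'L]$ with zero boundary values, where $Z'$ is a large constant. Its initial value is $\rho L$ times the indicator of the bulk interval.

Relative to Brownian motion $B$, the path weight is $\exp(\int d\,dB-\frac12\int d^2-\int\kappa B)$. Integrating the first term by parts and using (11) shows that this weight lies between two positive constants. So $H$ is comparable to the corresponding solution of the heat equation. Hence $H\le C\rho y$ at all times, and $H\ge c\rho y$ on $[0,ZL]$ at the end.

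Put $\nu=\frac12\min(\beta_0,\theta_0)$ and $\psi=1-e^{-\nu y}$. For large $L$,

$$\mathcal L\psi\le-\tfrac14\nu^2e^{-\nu y},\qquad\Lambda e^{-my}(C\rho y)^2\le C'\rho^2e^{-\nu y}.\tag{16}$$

Thus $H-C_1\rho^2\psi$ is a subsolution of (12) for a suitable $C_1$ independent of $\rho$. Taking $\rho$ small proves (ii).

**Step 4: the frozen stage.** Apply (ii) on $[\tau',\tau_1]$. We now show that the bounds (15) hold at time $\tau_2$. If $\tau_1=\tau_2$, this is already proved.

Otherwise put $l=(2\kappa)^{-1/3}\asymp L$, $z=y/l$, $ds=d\tau/l^2$ and $h=Lg$. The variable $s$ runs from $0$ to at most $CL$. Since $\theta\eta=\zeta/(2l^2)$, the linear equation becomes, with the pair (A),

$$g_s=\mathcal Ag+(l\dot l\,z-l\eta)\,g_z,\qquad|l\dot l|+l\eta\le C/L,$$

where $\dot l=dl/d\tau$. For $g=a\varphi\pm b\chi$ and $z\ge0$, the last term is at most $C_3(a+b)\chi/L$ in modulus. Choose $a$ and $b$ by

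$$\dot a=\pm Mb,\qquad\dot b=-\tfrac12b+(C_3+1)\,a/L.$$

For $L\ge2C_3$, Eq. (13) absorbs this term and leaves a margin $a\chi/L$.

*Upper bound.* Take the plus sign and $a(0)=b(0)=1$. The quantity $a+2Mb$ grows at relative rate at most $C/L$, so it stays bounded. Also $b\ge1/L$, while $g^+\le C/L$ at $z=0$. Therefore $g^+\le C(a\varphi+b\chi)\le C$ for $z\ge0$, and $h^+(\tau_2,\cdot)\le CL$.

*Lower bound.* Take the minus sign, $a(0)=1$, and a small constant $b(0)=\delta_3\le1/(4M)$. We have

$$\frac{d}{ds}\frac ba=-\frac b{2a}+\frac{C_3+1}L+M\Big(\frac ba\Big)^2.$$

For large $L$ this gives $b/a\le\delta_3$, and then $b/a\le\delta_3e^{-s/4}+C/L$. Since $s\le CL$, it follows that $a\ge c$ throughout.

Consider

$$H=\rho L(a\varphi-b\chi)-C_1\rho^2\psi\ \le\ C\rho y .$$

The margin contributes at most $-c\rho/L^2$ to $H_\tau-\mathcal LH$. In this stage $\mathcal L\psi\le-\frac12\nu^2e^{-\nu y}+C/L^2$. The first part absorbs the nonlinearity, as in (16). The second contributes at most $CC_1\rho^2/L^2$, which the margin absorbs for small $\rho$. So $H$ is a subsolution.

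Initially $H$ is positive only inside an interval $[cL,ZL]$, where (ii) gives $H\le h^-$. At time $\tau_2$ we have $H\ge cL$ for $1\le z\le2$, provided $\delta_3$ is small. This is the lower bound in (15).

**Step 5: the root.** Apply (i) and (ii) on $[\tau_2,\sigma^2]$. By (9), this proves (6) with

$$x_*=\int_0^{\sigma^2}(m+d)\,d\tau-\int_{\tau_1}^{\tau_2}\eta\,d\tau-D.\tag{17}$$

The frozen stage outside $(\tau_1,\tau_2)$ has length at most $n^{2/3}$, and $\kappa^{2/3}\le Cn^{-2/3}$. So the second integral may be extended to the whole frozen stage at a cost $O(1)$.

Finally, (1)–(3) and (7) give

$$U_{\rm top}=\int_0^{\sigma^2}\Big(\frac\beta2+\frac{\theta^2}{2\beta}\Big)dt-x_*+O(1).\tag{18}$$

Substituting (17), we obtain the main result.

**Theorem 1.** *Under the assumptions of Section II, uniformly in $n\ge1$ and $\beta\ge\beta_0$,*

$$\boxed{\,U_{\rm top}=\frac1{2\beta}\int_0^{\sigma^2}(\beta-\theta)_+^2\,dt+\frac{\zeta}{2^{1/3}}\int_{\{\theta<\beta\}}\frac{\theta'(t)^{2/3}}{\theta(t)}\,dt+\frac{\log(L^3/w^2)}{\min(\beta,\theta_1)}+O(1),}\tag{19}$$

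*with $L$ and $w$ given by (10). Moreover, $T\log\Theta$ differs from its conditional mean by $O(1)$ in mean absolute value.*

## III. Results and Discussion

### A. Temperature regimes

For fixed $\beta>\theta_0$, the first two terms of (19) have orders $n$ and $n^{1/3}$. Only the frozen layers contribute to them. The logarithm takes the following values, up to $O(1)$.

| Inverse temperature | $\log(L^3/w^2)$ |
|---|---|
| $\beta\le\theta_0-n^{-1/3}$ | $\log\frac1{\theta_0-\beta}$ |
| $\theta_0-n^{-1/3}\le\beta\le\theta_1+n^{-1/3}$ | $\frac13\log n$ |
| $\theta_1+n^{-1/3}\le\beta\le\theta_1+1$ | $\log\big(n(\beta-\theta_1)^2\big)$ |
| $\beta\ge\theta_1+1$ | $\log n$ |

For example, let $\theta$ be linear with slope $\kappa=(\theta_1-\theta_0)/\sigma^2$. Throughout $\theta_0\le\beta\le\theta_1$,

$$U_{\rm top}=\frac{(\beta-\theta_0)^3}{6\beta\kappa}+\frac{\zeta}{(2\kappa)^{1/3}}\log\frac\beta{\theta_0}+\frac{\log n}{3\beta}+O(1).$$

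The variance $\sigma^2$ and the mean number of islands fix only one combination of $\theta_0$ and $\theta_1$. Surfaces that agree in both can therefore have potentials that differ by order $n$. This makes quantitative the dependence on topology observed in [3].

### B. Finite-size scaling at the freezing point

Take the Poisson ensemble with $\Delta_k=\Delta$ and $\lambda_k=\lambda(k/n)$. For a fixed real $\alpha$, put

$$l=\big(2/\theta'(0)\big)^{1/3}\asymp n^{1/3},\qquad\beta=\theta_0-2\alpha/l.$$

We use two published results.

First, Groeneboom [17] showed that for standard Brownian motion $B$, as $z\downarrow0$,

$$\Pr\{z+B_s+2\alpha s+s^2>0\text{ for all }s\ge0\}\sim\Xi(\alpha)\,z,\qquad\Xi(\alpha)=\frac{e^{2\alpha^3/3}}{4^{1/3}\pi}\int_{-\infty}^{\infty}\frac{e^{-i\alpha p}\,dp}{\mathrm{Ai}(i2^{-1/3}p)}.\tag{20}$$

The function $\Xi$ is positive and continuous.

Second, consider the homogeneous Poisson tree with mean $\lambda(0)$, and put $y_v=\theta_0\Delta^2|v|+U_v-U_0$. The derivative martingale $\sum_{|v|=j}y_ve^{-\theta_0y_v}$ converges almost surely to a limit $\mathcal D$, which is positive on survival [18]. The sequence $\sqrt j\sum_{|v|=j}e^{-\theta_0y_v}$ is tight [6].

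**The lower layers.** Repeat the construction of $v^\pm$ with $\ell=\Delta^{-2}\log\lambda_k$ on layer $k$, so that $R_k=1$. Use the constant slope $m=\beta$ and the frame $X(\tau)=\int_0^\tau(\ell/\beta+\beta/2)$. Then $e^{\beta X(\sigma^2)}=\langle\Theta\rangle$.

Equation (12) holds with $\kappa=\eta=0$ and $d=\ell/\beta-\beta/2$, which may now be negative. Initially $1-e^{-\beta y}\le h^\pm\le1$, and $h^\pm\le1$ at all later times.

Let $j=\lfloor n^{1/4}\rfloor$. Let $p(y)$ be the probability that Brownian motion with drift $d$, started from $y$ at depth $t_j$, stays positive until depth $\sigma^2$.

Put $A=2\theta_0^{-1}\log n$. For $y\le-A$ we have $h^+\le Ce^{-\beta A}$. For $y\ge A$ the nonlinear killing rate is at most $\Lambda e^{-\beta A}=o(1/n)$. The Feynman–Kac formula and (9) give

$$(1-o(1))\,p(y-A)\le e^{\beta y}u_j\big(X(\sigma^2-t_j)+y\big)\le p(y+A)+o(1/n).\tag{21}$$

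Write $t=t_j+l^2s$ and fix $\epsilon>0$. By Taylor's formula there is $\delta>0$ such that, for large $n$ and $t\le\delta n$, the scaled drift $ld$ lies between

$$2(1-\epsilon)s+2\alpha-\epsilon\qquad\text{and}\qquad2(1+\epsilon)s+2\alpha+\epsilon.$$

For $t\ge\delta n$, the integrals of all three drifts are at least $c_\delta t$ in unscaled units. A hit after that time therefore has exponentially small probability.

The survival probability is monotone in the drift. Apply (20) and Brownian scaling to the two bounding drifts, and let $\epsilon\downarrow0$. This gives $l\,p(y)=(\Xi(\alpha)+o(1))y+O(1)$, uniformly for $0\le y\le2n^{0.3}$. So (21) yields, uniformly for $|y|\le n^{0.3}$,

$$u_j\big(X(\sigma^2-t_j)+y\big)=l^{-1}e^{-\beta y}\big[(\Xi(\alpha)+o(1))\,y_++O(\log n)\big].\tag{22}$$

**The upper layers.** For $k\le j$ we have $1\le\lambda_k/\lambda(0)\le1+Cj/n$. The maps in (4) are increasing and concave, and they vanish at $0$. Replacing these $\lambda_k$ by $\lambda(0)$ therefore changes $u_0$ by a factor $1+O(j^2/n)$. Thus

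$$u_0(x)=(1+o(1))\Big\langle1-\prod_{|v|=j}\big(1-u_j(x+U_v-U_0)\big)\Big\rangle,$$

where the average is over the homogeneous tree.

Choose $x$ by $e^{-\beta x}=bl/\langle\Theta\rangle$, with $b>0$ fixed. Since $X(\sigma^2)-X(\sigma^2-t_j)=\theta_0t_j+o(1)$, the argument of (22) for the vertex $v$ is

$$y=y_v-\beta^{-1}\log(bl)+o(1).$$

With probability tending to one, all $y_v$ lie in $[0,Cj]$. The lower bound follows from the tightness quoted above, and the upper bound from Markov's inequality. Since $j/l\to0$, Eq. (22) gives

$$u_j(x+U_v-U_0)=b\,e^{-\theta_0y_v}\big[(\Xi(\alpha)+o(1))\,y_v+O(\log n)\big].$$

Because $\log n/\sqrt j\to0$, the sum of these terms tends in probability to $b\,\Xi(\alpha)\mathcal D$, and the largest term tends to $0$. Hence $u_0(x)\to\langle1-e^{-b\Xi(\alpha)\mathcal D}\rangle$ for every $b>0$. This is convergence of Laplace transforms.

The same comparison at $x=-\infty$, together with $q_j\ge q_*$, shows that $q_0$ tends to the survival probability of the homogeneous tree. The uniform exponential tails from (5) then give convergence of the conditional mean of the logarithm. Since $\beta U_{\rm top}=-\langle\log(\Theta/\langle\Theta\rangle)\rangle_*$, we have proved the following.

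**Theorem 2.** *In this ensemble, for $\beta=\theta_0-2\alpha/l$ and $n\to\infty$, the variable $l\,\Theta/\langle\Theta\rangle$ converges in law to $\Xi(\alpha)\mathcal D$. Moreover,*

$$\boxed{\,\beta U_{\rm top}=\log l-\log\Xi(\alpha)-\langle\log\mathcal D\rangle_*+o(1),}\tag{23}$$

*where the star now denotes survival of the homogeneous tree.*

The function $\Xi$ is universal. The pattern enters (23) only through $\lambda(0)$ and $\lambda'(0)$.

### C. Comparison with earlier results

The first term of (19) is the extensive result of [5]. As $\beta\to\infty$, Eqs. (1) and (19) give the mean ground-state energy

$$U_0-\int_0^{\sigma^2}\theta\,dt+\frac\zeta{2^{1/3}}\int_0^{\sigma^2}\frac{\theta'^{\,2/3}}{\theta}\,dt+\frac{\log n}{\theta_1}+O(1).$$

This is the discrete-tree counterpart of the theorem of Maillard and Zeitouni [12]. Their expansion thus appears as the zero-temperature end of (19).

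The two theorems also check each other. As $\alpha\to-\infty$, the first pole of the integrand in (20) gives

$$-\log\Xi(\alpha)=\tfrac23|\alpha|^3+2^{1/3}\zeta|\alpha|+O(1).$$

These are exactly $\beta$ times the first two terms of (19) in the critical window.

For identical layers, the critical partition function is of order $n^{-1/2}$ times its mean [6], and the critical window has width $n^{-1/2}$ [8]. Here both exponents are $1/3$. Reference [14] states the exponent $1/2$ also for non-increasing variance profiles. Theorem 1 disagrees with that statement for smooth positive profiles with negative derivative. The reason is that layers beyond depth of order $n^{2/3}$ are already too far from freezing to suppress the partition function.

## IV. Conclusions and Discussion

For smooth increasing generation patterns, the replica estimate of $U_{\rm top}$ can be replaced by the closed formula (19). Its error does not grow with the depth of the tree or on cooling, and it covers the partially frozen phase and both crossovers. At the onset of freezing, (23) gives the potential with a vanishing error.

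The results concern the Gaussian tree model, and do not test how well it represents a particular solid. They do not cover non-monotone or irregular patterns. Outside the critical window, the bounded remainder in (19) has not been identified.
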